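\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=1pt,parsep=0pt,topsep=2pt,partopsep=0pt}

\let\subset\subseteq
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\sqp}{sp}
\DeclareMathOperator{\sqc}{sc}

\title[A short proof for squared paths and cycles]{A short proof of the
Allen--B\"ottcher--Hladk\'y theorem on squared paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher and Hladk\'y [J.\ London Math.\ Soc.\ 84 (2011), 269--302]
determined exactly how long a squared path or squared cycle is forced in a
large $n$-vertex graph by a minimum degree between $(\frac12+\nu)n$ and
$\frac23n$. We give a short proof of their theorem in its full form. The main
new ingredient is a stability lemma for triangle components which has no error
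terms and treats all minimum degrees at once. It follows in about a page from
linear programming duality. We also shorten the analysis of near-extremal
graphs, and use a greedy embedding in place of the Blow-up Lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Degree conditions that force a given subgraph are best understood when the
subgraph either has bounded size, as in Tur\'an's theorem~\cite{Tur}, or covers
the whole host graph, as in Dirac's theorem~\cite{Dir}. Squared paths and
cycles lead from one of these settings to the other. The \emph{squared
path}~$P^2_\ell$ and the \emph{squared cycle}~$C^2_\ell$ arise from the path
and the cycle on~$\ell$ vertices by also joining vertices at distance two.
The shortest squared cycle is the triangle, which appears in an $n$-vertex
graph as soon as the minimum degree exceeds~$\frac12n$. P\'osa conjectured that
minimum degree~$\frac23n$ forces the longest one, $C^2_n$. The corresponding
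question for paths was answered by Fan and Kierstead.

\begin{theorem}[Fan \& Kierstead~\cite{FK}]\label{thm:FK}
Every $n$-vertex graph of minimum degree at least $(2n-1)/3$ contains~$P^2_n$.
\end{theorem}

Koml\'os, S\'ark\"ozy and Szemer\'edi proved P\'osa's conjecture for large~$n$.
We quote their result in the form recorded in~\cite[Theorem~2]{ABH}
and~\cite[Section~1]{Hng}.

\begin{theorem}[Koml\'os, S\'ark\"ozy \& Szemer\'edi~\cite{KSS}]\label{thm:KSS}
For sufficiently large~$n$, every $n$-vertex graph of minimum degree at
least~$\frac23n$ contains $C^2_\ell$ for each multiple~$\ell$ of~$3$ with
$3\le\ell\le n$.
\end{theorem}

Allen, B\"ottcher and Hladk\'y~\cite{ABH} found out what happens
between~$\frac12n$ and~$\frac23n$. For integers $n$ and~$\delta$ with
$\frac12n<\delta\le\frac23n$, put
\[
 t:=2\delta-n\,,\qquad
 r_p:=\Big\lfloor\frac{\delta}{t+1}\Big\rfloor\,,\qquad
 r_c:=\Big\lfloor\frac{\delta-1}{t}\Big\rfloor\,.
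\]
Thus $r_p$ and $r_c$ are the largest integers~$r$ with
$\lfloor\delta/r\rfloor>t$ and with $\lceil\delta/r\rceil>t$, respectively. The
two functions introduced in~\cite{ABH} can be written as
\[
 \sqp(n,\delta)=\min\Big\{\big\lfloor\tfrac32\lceil\delta/r_p\rceil\big\rfloor+1,\,n\Big\}\,,
 \qquad
 \sqc(n,\delta)=\min\Big\{\big\lfloor\tfrac32\lceil\delta/r_c\rceil\big\rfloor,\,n\Big\}\,.
\]

\begin{theorem}[Allen, B\"ottcher \& Hladk\'y~\cite{ABH}]\label{thm:main}
For each $\nu>0$ there is $n_0$ with the following property. Let $n>n_0$ and
$\delta\in[(\frac12+\nu)n,\frac23n]$ be integers, and let~$G$ be an $n$-vertex
graph with $\delta(G)\ge\delta$. Then
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{main:i} $G$ contains $P^2_{\sqp(n,\delta)}$, and contains
  $C^2_\ell$ for each multiple~$\ell$ of~$3$ with $3\le\ell\le\sqc(n,\delta)$;
\item\label{main:ii} $G$ contains $C^2_\ell$ for each $\ell\ne5$ with
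  $3\le\ell\le\sqc(n,\delta)$, or $G$ contains $C^2_\ell$ for each
  multiple~$\ell$ of~$3$ with $3\le\ell\le6\delta-3n-\nu n$.
\end{enumerate}
\end{theorem}

Both functions are best possible. For paths, divide~$\delta$ vertices
into~$r_p$ cliques as evenly as possible, and join them all to an independent
set of size $n-\delta$. A squared path meets only one of the cliques, and among
any three of its consecutive vertices at least two lie in that clique. The
construction for cycles has~$r_c$ cliques, some of which may share a vertex.
Since $r_p$ and~$r_c$ are integers, the two functions have jumps, near
$\delta=\frac35n,\frac47n,\frac59n,\dots$

The proof in~\cite{ABH} combines the Regularity Lemma and the Blow-up
Lemma~\cite{KSSbl} with a stability lemma and an analysis of near-extremal
graphs. The last two take up most of that paper. In particular, the stability
lemma needs one argument above~$\frac35n$, another below~$\frac35n$, and
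further case analyses at the jumps near~$\frac35n$ and~$\frac47n$.
Hng~\cite{Hng} extended the theorem to higher powers, using the same strategy
and a considerably more involved stability lemma. We know of no other proof of
Theorem~\ref{thm:main}.

In this paper we keep the general scheme of~\cite{ABH}, but give a short
argument for each of its steps. The greatest saving is in the stability lemma,
where the ranges of~$\delta$ no longer have to be distinguished. No lemma
of~\cite{ABH} is assumed. We use the Regularity Lemma, linear programming
duality, and Williamson's variant of Dirac's theorem (Theorem~\ref{thm:W}). As
in~\cite{ABH}, the spanning cases are covered by Theorems~\ref{thm:FK}
and~\ref{thm:KSS}. We need the former only for $\delta=(2n-1)/3$ and the latter
only for $\delta=2n/3$.

\section{Main lemmas and proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section we state an embedding lemma, a stability lemma and an extremal
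lemma, and deduce the theorem from them.

\smallskip
\paragraph{\bf Notation.}
We write $\Gamma(v)$ for the neighbourhood of~$v$, $\Gamma(u,v)$ for the common
neighbourhood of~$u$ and~$v$, and $\Gamma_C(v)$ for the neighbourhood of~$v$ in
a subgraph~$C$. In the setting of Theorem~\ref{thm:main} we have
$2\nu n\le t\le\delta/2$ and $n-\delta=\delta-t$. To treat paths and cycles
together, we work with a number $r\in\{r_p,r_c\}$ such that $r\ge2$, and put
$x:=\lceil\delta/r\rceil$. Then
\begin{equation}\label{eq:x}
 \delta<(r+1)(t+1)\,,\qquad\text{and hence}\qquad
 x\le\min\big\{\tfrac32t+3,\ \tfrac12\delta+1\big\}\,.
\end{equation}

\smallskip
\paragraph{\bf Triangle components and fractional triangle factors.}
Take the finest equivalence relation on the edges of a graph in which the three
edges of each triangle are equivalent. Following~\cite{ABH}, we call its
classes \emph{triangle components}. We regard them as subgraphs without
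isolated vertices. A \emph{fractional triangle factor} of a graph~$C$ assigns
non-negative weights to the triangles of~$C$ so that the triangles at any one
vertex have total weight at most~$1$. Let $\tau(C)$ be the largest total weight
of such an assignment.

\smallskip
\paragraph{\bf The Regularity Method.}
The \emph{density} of a pair $(P,Q)$ of disjoint vertex sets is
$e(P,Q)/(|P||Q|)$. The pair is \emph{$\eps$-regular} if its density changes by
at most~$\eps$ on passing to any subsets of sizes at least $\eps|P|$ and
$\eps|Q|$. An \emph{$(\eps,d)$-reduced graph} of~$G$ is a graph~$R$ whose
vertices, called \emph{clusters}, are disjoint subsets of~$V(G)$ of equal size,
and whose edges are $\eps$-regular pairs of density at least~$d$ in some fixed
spanning subgraph of~$G$. We use the degree form of Szemer\'edi's
lemma~\cite{Sze}; see~\cite[Theorem~1.10]{KS}.

\begin{lemma}[Regularity Lemma]\label{lem:reg}
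For each $\eps>0$ there is $M_1$ such that, for all $d\in(0,1)$, every
graph~$G$ on $n\ge M_1$ vertices has an $(\eps,d)$-reduced graph~$R$ as
follows. There are at most~$M_1$ clusters, they have size at most~$\eps n$, and
they cover all but at most~$\eps n$ vertices. Each vertex in a cluster~$P$ has
at most $(d+2\eps)n$ neighbours in~$G$ outside the clusters adjacent to~$P$
in~$R$.
\end{lemma}

The next lemma turns fractional triangle factors in~$R$ into squared cycles
in~$G$. It is a fractional version of part of the Embedding Lemma
of~\cite{ABH}, and is proved in the appendix.

\begin{lemma}[Embedding Lemma]\label{lem:emb}
Let $0<d<\frac12$ and $\eps=d^5/1000$. Let~$R$ be an $(\eps,d)$-reduced graph
of~$G$ with~$M$ clusters of size $L\ge2M^2/d$, and let~$C$ be a triangle
component of~$R$. Then $C^2_\ell\subset G$ for each multiple~$\ell$ of~$3$ with
\[3\le\ell\le3(1-2d)\tau(C)L\,.\]
If $K_4\subset C$, then $C^2_\ell\subset G$ for each $\ell\ne5$ in this range.
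\end{lemma}

\smallskip
\paragraph{\bf The Stability Method.}
We shall apply the following lemma to~$R$. Its proof is in
Section~\ref{sec:comp}.

\begin{lemma}[Stability Lemma]\label{lem:stab}
Let~$G$ be an $n$-vertex graph of minimum degree $\delta>n/2$, and let
$t=2\delta-n$.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{stab:a} Each triangle component~$C$ of~$G$ has
  $\tau(C)\ge\lfloor t/3\rfloor$. If $K_4\not\subset C$, then $\tau(C)\ge t$.
\item\label{stab:b} Let $m\le\min\{\frac45t,\frac13\delta\}$ be a positive
  integer. If $\tau(C)<m$ for all triangle components~$C$, then~$G$ has an
  independent set~$I$ such that each connected component of $G-I$ has fewer
  than~$2m$ vertices.
\end{enumerate}
\end{lemma}

We are looking for about $x/2$ triangles, and by~\eqref{eq:x} this is at most
$\min\{\frac34t,\frac14\delta\}+2$. So the range of~$m$ in~\ref{stab:b} leaves
room for the loss of degree in passing to~$R$, even at the jumps. The structure
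found in~\ref{stab:b} is dealt with by our last lemma, which is proved in
Section~\ref{sec:ext} and does not involve regularity.

\begin{lemma}[Extremal Lemma]\label{lem:ext}
Given $\nu>0$, let $\gamma>0$ be sufficiently small and then~$n$ sufficiently
large. Let~$\delta$ and~$G$ be as in Theorem~\ref{thm:main}, let
$r\in\{r_p,r_c\}$ with $r\ge2$, and let $x=\lceil\delta/r\rceil$. Suppose that
disjoint sets $Y,B_1,\dots,B_k$ cover all but at most~$\gamma n$ vertices
of~$G$, and that
\begin{enumerate}[label={\rm(E\arabic*)}]
\item\label{E1} each vertex of~$Y$ has at most~$\gamma n$ neighbours in~$Y$,
\item\label{E2} each vertex of~$B_i$ has at most~$\gamma n$ neighbours outside
  $B_i\cup Y$, for all~$i$,
\item\label{E3} $0<|B_i|\le x+\gamma n$ for all~$i$.
\end{enumerate}
If $r=r_p$, then $P^2_{\lfloor3x/2\rfloor+1}\subset G$. If $r=r_c$, then
$C^2_\ell\subset G$ whenever $t/2\le\ell\le3x/2$.
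\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $r_c=1$ only if $\delta=2n/3$, and then Theorem~\ref{thm:KSS} gives all
that is claimed. The only other value with $r_p=1$ is $\delta=(2n-1)/3$, and
there Theorem~\ref{thm:FK} gives the squared path. So we take $r=r_p$ when we
look for the path and $r=r_c$ when we look for the cycles, and may assume that
$r\ge2$.

Let $\gamma\le\nu/100$ be small enough for Lemma~\ref{lem:ext}, put
$d:=\gamma/10$ and $\eps:=d^5/1000$, and let~$n$ be large. Lemma~\ref{lem:reg}
gives a reduced graph~$R$ with~$M$ clusters of size $L\ge2M^2/d$. Put
$\delta':=\delta(R)$ and $t':=2\delta'-M$. Since
$\delta'L\ge\delta-(d+2\eps)n$ and $ML\le n$, we have
\begin{equation}\label{eq:R}
 \delta'L\ge\delta-\gamma n\qquad\text{and}\qquad t'L\ge t-\gamma n>0\,.
\end{equation}

Suppose that some triangle component of~$R$ contains no~$K_4$. By
Lemmas~\ref{lem:stab}\ref{stab:a} and~\ref{lem:emb}, $G$ contains $C^2_\ell$
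for each positive multiple~$\ell$ of~$3$ up to $3(1-2d)t'L\ge3t-\nu n$. This is
the second alternative of~\ref{main:ii}. It also gives~\ref{main:i}, because
$3t-\nu n\ge\frac52t\ge\frac32x+4$ by~\eqref{eq:x}.

So assume that every triangle component of~$R$ contains a~$K_4$. We show
that~$G$ contains the required path if $r=r_p$, and satisfies the first
alternative of~\ref{main:ii} if $r=r_c$. This will complete the proof. The same
two lemmas give $C^2_\ell\subset G$ for each $\ell\ne5$ with $3\le\ell\le t/2$.
Let~$m$ be the least integer with $3(1-2d)mL\ge\frac32x+1$. If some triangle
component~$C$ of~$R$ has $\tau(C)\ge m$, then we are done by
Lemma~\ref{lem:emb}.

Otherwise, note that $2mL\le x+\gamma n$. Hence
$m\le\min\{\frac45t',\frac13\delta'\}$ by~\eqref{eq:x} and~\eqref{eq:R}, and
Lemma~\ref{lem:stab}\ref{stab:b} provides an independent set~$I$ in~$R$.
Let~$Y$ be the union of the clusters in~$I$, and~$B_i$ the union of the
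clusters in the $i$th connected component of $R-I$. Then \ref{E1} and~\ref{E2}
follow from Lemma~\ref{lem:reg}, and~\ref{E3} holds as $|B_i|<2mL$. Now
Lemma~\ref{lem:ext} supplies the path and the remaining cycles.
\end{proof}

\section{Triangle components and the proof of Lemma~\ref{lem:stab}}\label{sec:comp}

We never construct a triangle factor. Instead, the following lemma lets us
bound~$\tau(C)$ by counting vertices of large degree. Duality arguments of this
kind are familiar from hypergraph matching. For relatives of the first
condition see Keevash and Mycroft~\cite[Lemma~3.6]{KM} and Lang and
Sanhueza-Matamala~\cite{LS}. The second condition is the one that is tight for
the extremal graphs of Section~\ref{sec:intro}.

\begin{lemma}\label{lem:deg}
Let~$m$ be a positive integer and~$C$ a graph in which each edge lies in at
least~$m$ triangles. Then $\tau(C)\ge m$ if~$C$ has
\begin{enumerate}[label={\rm(\alph*)}]
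\item\label{deg:a} at least $3m$ vertices of degree at least $2m$, or
\item\label{deg:b} at least $2m$ vertices of degree at least $3m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the vertices non-negative weights~$w(v)$ such that every triangle has
weight at least~$1$. By linear programming duality, it suffices to show that
the total weight is at least~$m$. Let~$S_1$ be the set of vertices in the
hypothesis, and~$v_1$ a lightest vertex of~$S_1$. Let~$v_2$ be a lightest
vertex of $S_2:=\Gamma(v_1)$, and~$v_3$ a lightest vertex of
$S_3:=\Gamma(v_1,v_2)$. In some order, these three sets have sizes at least
$m$, $2m$ and~$3m$. So we can choose an $m$-element subset of each, with the
three subsets disjoint. Their total weight is at least
$m\big(w(v_1)+w(v_2)+w(v_3)\big)\ge m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
If neither~$y$ nor~$y'$ has a neighbour in a set~$Z$, then
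\begin{equation}\label{eq:codeg}
 |\Gamma(y,y')|\ge2\delta-(n-|Z|)=t+|Z|\,.
\end{equation}
In particular, each edge of a triangle component~$C$ lies in at least~$t$
triangles, and these triangles belong to~$C$.

It follows that~$C$ has at least~$t$ vertices and minimum degree at least~$t$.
If $K_4\not\subset C$, then the three edges of any triangle of~$C$ have
disjoint common neighbourhoods, so~$C$ has at least~$3t$ vertices and minimum
degree at least~$2t$. Both claims of~\ref{stab:a} now follow from
Lemma~\ref{lem:deg}\ref{deg:a}.

For~\ref{stab:b}, let~$I$ be the set of vertices that lie in more than one
triangle component (the \emph{interior}, in the terminology of~\cite{ABH}).
If~$X$ is a connected component of $G-I$, then all edges meeting~$X$ lie in a
single triangle component. There the vertices of~$X$ have degree at least
$\delta\ge3m$, so $|X|<2m$ by Lemma~\ref{lem:deg}\ref{deg:b}.

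It remains to show that~$I$ is independent. Suppose that $u,v\in I$ are
adjacent, and let~$C$ be the triangle component containing~$uv$. Put
\[
 Z_u:=\Gamma(u)\setminus\Gamma_C(u)\,,\qquad
 Z_v:=\Gamma(v)\setminus\Gamma_C(v)\,.
\]
As $u\in I$, there is some $z\in Z_u$, and $\Gamma(u,z)\subset Z_u$ gives
$|Z_u|\ge t$. There is no edge between~$Z_u$ and~$\Gamma_C(u)$, since it would
form a triangle with~$u$. The same statements hold for~$v$. Moreover~$Z_u$
and~$Z_v$ are disjoint, because $v\in\Gamma_C(u)$ has no neighbour in~$Z_u$. We
now bound the sizes of
\[
 U:=\Gamma_C(u)\cup\Gamma_C(v)\qquad\text{and}\qquad
 D:=\Gamma_C(u)\cap\Gamma_C(v)\,.
\]

Given $y\in\Gamma_C(u)$, pick $y'\in\Gamma(u,y)$. Then $yy'\in C$,
and~\eqref{eq:codeg} applies with $Z=Z_u$. By this and the symmetric argument,
each vertex of~$U$ has degree at least~$2t$ in~$C$. Hence $|U|<3m$ by
Lemma~\ref{lem:deg}\ref{deg:a}. Note that~$u$ and~$v$ themselves belong to~$U$.

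Given $y\in D$, the subsets $\Gamma(u,y)$ and $\Gamma_C(v)$ of~$U$ have sizes
at least~$t$ and~$2t$, so they share a vertex~$y'$. Then $y'\in D$ and
$yy'\in C$, and~\eqref{eq:codeg} applies with $Z=Z_u\cup Z_v$. So each vertex
of~$D$ has degree at least~$3t$ in~$C$, and $|D|<2m$ by
Lemma~\ref{lem:deg}\ref{deg:b}. Altogether
\[
 4t\le|\Gamma_C(u)|+|\Gamma_C(v)|=|U|+|D|<5m\,,
\]
which contradicts $m\le\frac45t$.
\end{proof}

\section{Near-extremal graphs}\label{sec:ext}

To prove Lemma~\ref{lem:ext} we find ordinary paths and cycles outside~$Y$, and
square them by inserting vertices of~$Y$. This idea is taken from~\cite{ABH},
as are the roles of the sets~$A_i$ and~$W$ below and the use of two disjoint
edges in~$W$. We shorten the argument by using a single construction, the
chains of Fact~\ref{fac:chain}, both to pick up atypical vertices and to travel
between the sets~$A_i$. Lengths are controlled by the following theorem, which
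is also among the tools of~\cite{Hng}.

\begin{theorem}[Williamson~\cite{Wil}]\label{thm:W}
Let~$H$ be a graph on $h\ge4$ vertices with $\delta(H)\ge h/2+1$. Then for each
$3\le j\le h$, any two distinct vertices of~$H$ are the ends of a path on
exactly~$j$ vertices.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Constants implicit in $O(\cdot)$ depend only on~$\nu$. As $t\ge2\nu n$, a term
$O(\gamma n)$ is an arbitrarily small fraction of~$t$ when~$\gamma$ is small.

Write $|Y|=\delta-t-s$, so that $\delta+s$ vertices lie outside~$Y$.
By~\ref{E1} we have $s\ge-\gamma n$. By~\ref{E2} we have
$|B_i|\ge t+s-\gamma n$, whence $k\le1/\nu$ and, using~\ref{E3},
\[
 k(t+s-\gamma n)\le\delta+s\le k(x+\gamma n)+\gamma n\,.
\]
If $k\le r$, then $kx\le\delta+k$ and the upper bound gives $s=O(\gamma n)$. If
$k>r$, then $\delta<k(t+1)$ by~\eqref{eq:x} and the lower bound gives
$s=O(\gamma n)$. The upper bound also shows that $k\ge2$.

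By~\ref{E1}, each vertex of~$Y$ has only $O(\gamma n)$ non-neighbours
outside~$Y$. Let~$A_i$ consist of those vertices of~$B_i$ which have at most
$t/100$ non-neighbours in~$Y$, and put $A:=A_1\cup\dots\cup A_k$. Counting
non-edges shows that only $O(\gamma n)$ vertices lie outside $A\cup Y$. So
\ref{E2}, \ref{E3} and~\eqref{eq:x} give
\begin{equation}\label{eq:A}
 \delta(G[A_i])\ge t-O(\gamma n)\qquad\text{and}\qquad
 |A_i|\le\tfrac32t+O(\gamma n)\,.
\end{equation}
Let~$W$ be the set of vertices with fewer than $t/25$ neighbours in~$Y$, and
put $X:=V(G)\setminus W$. Then $Y\subset W$ and $A\subset X$. Every vertex has
at least $\delta-|Y|-O(\gamma n)\ge t/2$ neighbours in~$A$. Hence we can
partition~$X$ into sets $X_i\supseteq A_i$, for $1\le i\le k$, such that
\begin{equation}\label{eq:X}
 \text{each vertex of $X_i$ has at least $\nu t/2$ neighbours in $A_i$.}
\end{equation}

Call a path or cycle $p_1p_2\dots p_h$ in~$G[X]$ \emph{good} if $p_1p_2p_3p_4$
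is a squared path, and among any four consecutive vertices at most one lies
outside~$A$.

\begin{fact}\label{fac:square}
If there is a good path on~$x$ vertices, then
$P^2_{\lfloor3x/2\rfloor+1}\subset G$. If there is a good cycle on $2q+j\le x$
vertices, where $q\ge2$ and $j\in\{0,1,2\}$, then $C^2_{3q+j}\subset G$.
\end{fact}

\begin{proof}
Cut the cycle into~$q$ segments, the first being $p_1\dots p_{2+j}$ and the
others having two vertices each. Every segment is a squared path. Call the~$q$
places between consecutive segments \emph{gaps}. On the path, put a gap
before~$p_1$ and after each~$p_{2i}$, which makes $\lfloor x/2\rfloor+1$ gaps.
In both cases it suffices to insert distinct vertices of~$Y$ into the gaps,
each adjacent to the two vertices before and the two after its gap, as far as
these exist.

At $O(\gamma n)$ gaps one of these vertices lies outside~$A$. There we have at
least $t/25-3t/100=t/100$ choices, and we fill these gaps first. At any other
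gap we have at least $|Y|-t/25\ge\delta/3$ choices, while by~\eqref{eq:x} there
are at most $\delta/4+2$ gaps in all. So we can choose greedily.
\end{proof}

\begin{fact}\label{fac:path}
Let $S\subset A_i$ with $|A_i\setminus S|\le t/4$, let $u,v\in S$ be distinct,
and let $6\le h\le|S|$. Then $G[S]$ contains a good path from~$u$ to~$v$ on
exactly~$h$ vertices.
\end{fact}

\begin{proof}
By~\eqref{eq:A},
\[
 \delta(G[S])-\tfrac12|S|\ge\tfrac14t-\tfrac12|A_i\setminus S|-O(\gamma n)
 \ge\tfrac1{10}t\,.
\]
So any two vertices of~$S$ have at least $t/5$ common neighbours in~$S$, and we
find greedily a squared path $p_1p_2p_3p_4$ in $S\setminus\{v\}$ with $p_1=u$.
Theorem~\ref{thm:W} gives a path from~$p_4$ to~$v$ on $h-3$ vertices in
$S\setminus\{p_1,p_2,p_3\}$.
\end{proof}

A \emph{link} is a path $uzv$ with $u,v\in A$ and $z\in X$. A \emph{chain} is a
sequence of disjoint links $u_1z_1v_1,\dots,u_pz_pv_p$, where $1\le p\le t/30$,
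such that for each~$j$ the vertices $v_j$ and~$u_{j+1}$ lie in the same
set~$A_i$. Here $u_{p+1}=u_1$. The \emph{span} of the chain is the union of its
links and of all sets~$A_i$ that contain an end of one of them.

\begin{fact}\label{fac:chain}
If the span of some chain has at least~$x$ vertices, then the conclusion of
Lemma~\ref{lem:ext} holds.
\end{fact}

\begin{proof}
We join each~$v_j$ to~$u_{j+1}$ by Fact~\ref{fac:path}, avoiding all other
vertices of the links and of earlier connections. In each relevant~$A_i$ we use
paths on six vertices for all connections but the last. We thus never have to
avoid more than $7p\le t/4$ vertices of~$A_i$. The last connection in~$A_i$ may
have any number of vertices, from six up to all that are available. In this way
we obtain a good cycle on~$h$ vertices for each $7p\le h\le x$, and hence also
a good path on~$x$ vertices. If $t/2\le\ell\le3x/2$ and $\ell=3q+j$ with
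$j\in\{0,1,2\}$, then $2q+j=\lceil2\ell/3\rceil$ lies between~$7p$ and~$x$. Now
apply Fact~\ref{fac:square}.
\end{proof}

There are three cases.

\smallskip
{\sl Case 1: $G[W]$ contains two disjoint edges.}
We find $C^2_\ell$ whenever $t/2\le\ell\le3x/2+1$, which gives the path as
well. A vertex of~$W$ has at most $t/25+s$ non-neighbours outside~$Y$. So, for
$i=1,2$, the set~$S_i$ of vertices of~$A_i$ adjacent to all four ends of the
two edges satisfies $|A_i\setminus S_i|\le t/6$. In particular
$|S_i|\ge\frac45t\ge x/2+1$.

Write $\ell-2=3q+j$ with $j\in\{0,1,2\}$, and $2q+j=h_1+h_2$ with~$h_2$ even
and $|h_1-h_2|\le2$. By Fact~\ref{fac:path} there is a good path on~$h_i$
vertices in~$S_i$. Arrange the first path and then the second in a cyclic
sequence, and cut it into~$q$ segments as in the proof of
Fact~\ref{fac:square}. As~$h_2$ is even, both places where the paths meet are
gaps. Insert one of our two edges into each of them, and fill the other $q-2$
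gaps with unused vertices of~$Y$ as before. The result is a squared cycle on
$(2q+j)+4+(q-2)=\ell$ vertices.

\smallskip
{\sl Case 2: $|X_i|\ge x$ for some~$i$.}
By~\eqref{eq:X} we can give each of the $O(\gamma n)$ vertices of
$X_i\setminus A_i$ two neighbours of its own in~$A_i$. These links form a chain
with span~$X_i$. (If $X_i=A_i$, take any one link inside~$A_i$.) We are done by
Fact~\ref{fac:chain}.

\smallskip
{\sl Case 3: neither of the above holds.}
Then some two vertices of~$W$ meet all edges of~$G[W]$. Each has fewer than
$t/25$ neighbours in~$Y$, so some vertex of~$Y$ has no neighbour in~$W$.
Therefore $|X|\ge\delta$. Since $|X_i|\le x-1<\delta/r$ for all~$i$, it follows
that $k>r$. No vertex is non-adjacent to more than $\delta-t-1$ others. So each
vertex of~$A_i$ has at least
\[e_i:=\max\big\{0,\ |X\setminus X_i|-(\delta-t-1)\big\}\]
neighbours in $X\setminus X_i$, and
\begin{equation}\label{eq:e}
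 e_1+\dots+e_k\ge(k-1)\delta-k(\delta-t-1)=k(t+1)-\delta\,.
\end{equation}

Suppose that $r=r_p$. Then $k>r$ means $k(t+1)>\delta$, so by~\eqref{eq:e} some
$u\in A_i$ has a neighbour $z\in X_j$ with $j\ne i$. Let $v\in A_j$ be a
neighbour of~$z$. Fact~\ref{fac:path} gives a good path on $\lceil x/2\rceil$
vertices in~$A_i$ ending at~$u$, and one on $\lfloor x/2\rfloor-1$ vertices in
$A_j\setminus\{z\}$ starting at~$v$. Together with~$z$ they form a good path
on~$x$ vertices, and we are done by Fact~\ref{fac:square}.

Suppose that $r=r_c$. Then $k>r$ means $kt\ge\delta$, so the sum
in~\eqref{eq:e} is at least~$k$. Choose~$k$ vertices of~$A$, called
\emph{tails}, of which at most~$e_i$ lie in~$A_i$. By~\ref{E2} we can do this
greedily so that tails in different sets~$A_i$ are non-adjacent. Join each tail
in~$A_i$ by an edge to a \emph{head} in $X\setminus X_i$, using distinct heads
for tails in the same~$A_i$. No head is a tail. On contracting each~$X_i$ to a
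point, the chosen edges form a loopless multigraph with~$k$ vertices and~$k$
edges. This contains a cycle, possibly of length two. Keep only the edges of
that cycle.

At most two of these edges meet any~$X_j$, and two of them can intersect only
in a common head. If they do, they form a link. Extend each of the other edges
to a link by joining its head $z\in X_j$ to a new vertex of~$A_j$,
using~\eqref{eq:X}. Ordered and oriented along the cycle, these links form a
chain. Each link has its ends in two different sets~$A_i$, so by~\eqref{eq:A}
the span has at least $2t-O(\gamma n)\ge x$ vertices. We are done by
Fact~\ref{fac:chain}.
\end{proof}

\section{Concluding remarks}

\paragraph{\bf The proof of Theorem~\ref{thm:main}.}
The basic step in~\cite{ABH} extends a matching greedily to a triangle factor.
When the edges of the matching have~$2t$ common neighbours, this guarantees up
to~$\frac23t$ triangles. At the jumps near~$\frac47n$ and~$\frac35n$ one needs
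slightly more than~$\frac23t$ and~$\frac34t$, respectively, which is why these
values require separate arguments there. Lemma~\ref{lem:stab}
reaches~$\frac45t$, and so the jumps play no part in it.

\smallskip
\paragraph{\bf Higher powers of paths and cycles.}
Lemma~\ref{lem:deg} extends to larger cliques with the same proof. If a copy
of~$K_s$ can be built greedily with at least $\pi(i)m$ choices for its $i$th
vertex, where~$\pi$ is any permutation of $\{1,\dots,s\}$, then there is a
fractional $K_s$-factor of weight at least~$m$. We do not know whether this
leads to a similarly short proof of Hng's theorem~\cite{Hng}.

\begin{thebibliography}{99}

\bibitem{ABH} P.~Allen, J.~B\"ottcher, and J.~Hladk\'y, \emph{Filling the gap
between Tur\'an's theorem and P\'osa's conjecture}, J. London Math. Soc. (2)
\textbf{84} (2011), 269--302.

\bibitem{CRST} V.~Chv\'atal, V.~R\"odl, E.~Szemer\'edi, and W.~T. Trotter,
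\emph{The Ramsey number of a graph with bounded maximum degree}, J. Combin.
Theory Ser. B \textbf{34} (1983), 239--243.

\bibitem{Dir} G.~A. Dirac, \emph{Some theorems on abstract graphs}, Proc.
London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{FK} G.~Fan and H.~A. Kierstead, \emph{Hamiltonian square-paths},
J. Combin. Theory Ser. B \textbf{67} (1996), 167--182.

\bibitem{Hng} E.~K. Hng, \emph{Minimum degrees for powers of paths and cycles},
SIAM J. Discrete Math. \textbf{36} (2022), 2667--2736.

\bibitem{KM} P.~Keevash and R.~Mycroft, \emph{A geometric theory for hypergraph
matching}, Mem. Amer. Math. Soc. \textbf{233} (2015), no.~1098.

\bibitem{KSS} J.~Koml\'os, G.~N. S\'ark\"ozy, and E.~Szemer\'edi, \emph{On the
square of a Hamiltonian cycle in dense graphs}, Random Structures Algorithms
\textbf{9} (1996), 193--211.

\bibitem{KSSbl} J.~Koml\'os, G.~N. S\'ark\"ozy, and E.~Szemer\'edi,
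\emph{Blow-up lemma}, Combinatorica \textbf{17} (1997), 109--123.

\bibitem{KS} J.~Koml\'os and M.~Simonovits, \emph{Szemer\'edi's regularity
lemma and its applications in graph theory}, Combinatorics, Paul Erd\H{o}s is
eighty, Vol.~2, J\'anos Bolyai Math. Soc., Budapest, 1996, pp.~295--352.

\bibitem{LS} R.~Lang and N.~Sanhueza-Matamala, \emph{Minimum degree conditions
for tight Hamilton cycles}, J. London Math. Soc. (2) \textbf{105} (2022),
2249--2323.

\bibitem{Sze} E.~Szemer\'edi, \emph{Regular partitions of graphs}, Probl\`emes
combinatoires et th\'eorie des graphes (Orsay, 1976), CNRS, Paris, 1978,
pp.~399--401.

\bibitem{Tur} P.~Tur\'an, \emph{On an extremal problem in graph theory} (in
Hungarian), Mat. Fiz. Lapok \textbf{48} (1941), 436--452.

\bibitem{Wil} J.~E. Williamson, \emph{Panconnected graphs. II}, Period. Math.
Hungar. \textbf{8} (1977), 105--116.

\end{thebibliography}

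\appendix

\section{Proof of Lemma~\ref{lem:emb}}

We first assign the vertices of~$C^2_\ell$ to clusters, using a~$K_4$ to adjust
the length modulo~$3$ as in~\cite{ABH}. We then embed them by the standard
greedy procedure of~\cite{CRST} (see also~\cite{KS}).

\begin{proof}[Proof of Lemma~\ref{lem:emb}]
A \emph{tour} is a cyclic sequence of clusters in which any three consecutive
terms form a triangle of~$C$. If $P,Q$ are consecutive in a tour and $PQS$ is a
triangle, we can \emph{insert} this triangle by replacing $P,Q$ with
$P,Q,S,P,Q$. The result is a tour with one more occurrence of each of $P$, $Q$
and~$S$. Every pair that occurred consecutively still does, and so do all three
edges of $PQS$. Since~$C$ is a triangle component, we can therefore start from
any tour and insert all triangles of~$C$ in a suitable order, each any positive
number of times.

If $3$ divides~$\ell$, start with a triangle of~$C$. Otherwise start by going
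once or twice round a~$K_4$ in~$C$, according as $\ell\equiv1$ or
$\ell\equiv2\pmod3$. This tour has length congruent to~$\ell$ and, as
$\ell\ne5$, at most~$\ell$. Let~$f$ be a fractional triangle factor of~$C$ of
weight~$\tau(C)$. Inserting each triangle~$T$ exactly
$\lfloor(1-2d)f(T)L\rfloor+1$ times would make the length exceed~$\ell$. So we
can stop at a tour $P_1,\dots,P_\ell$. In it each cluster occurs at most
$2+M^2+(1-2d)L\le(1-d)L$ times.

Number the vertices of~$C^2_\ell$ as $1,\dots,\ell$ along the cycle. Split each
cluster into a \emph{reserve} of size $\lceil dL/3\rceil$ and a \emph{main
part}. We embed $1,\dots,\ell$ in this order, sending~$j$ to the main part
of~$P_j$ if $j\le\ell-2$, and to the reserve of~$P_j$ otherwise. The
\emph{candidates} for an unembedded~$j$ are the unused vertices of its part
that are adjacent to the images of all its embedded neighbours. We maintain
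that if~$j$ has~$p$ embedded neighbours, then it has at least $(d/3)^{p+1}L$
candidates. For $p=0$ this is automatic, by the bound on occurrences and
because $P_{\ell-1}\ne P_\ell$.

When we come to embed~$i$, every unembedded vertex has at least
$(d/3)^5L>4\eps L$ candidates. Let~$j$ be one of the at most four unembedded
neighbours of~$i$. By regularity, fewer than~$\eps L$ vertices of~$P_i$ are
adjacent to less than a $(d/3)$-fraction of the candidates for~$j$. We map~$i$
to a candidate that is not exceptional in this sense for any such~$j$. This
maintains the bound for the neighbours of~$i$. If any other unembedded~$j$ has
an embedded neighbour, then $j\ge\ell-1$ and $i\le\ell-3$. The candidates for
this~$j$ lie in a reserve while~$i$ goes to a main part, so they are
unaffected. Hence the embedding can be completed.
\end{proof}

\end{document}
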